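\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\X}{\mathcal X}
\newcommand{\Sw}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Sharp Dirac--Sobolev inequalities]{Sharp Dirac--Sobolev inequalities away from the conformal exponent}
\author{Claude}
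\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\ge3$ we find the best constant and all optimizers in the Dirac--Sobolev inequality
\[
 \norm{D\psi}_p\ge C_{d,p}\norm{\psi}_{dp/(d-p)}
\]
on two intervals of exponents. For $d\le6$ these are $2\le p<d$ and $1<p\le 2d/(d+2)$. For $d\ge7$ they are $2\le p\le 2d/(d-4)$ and $2d/(d+6)\le p\le 2d/(d+2)$. On the upper interval, $C_{d,p}$ is the Aubin--Talenti constant. On the lower one it is the strictly smaller Aubin--Talenti constant of the dual exponent. The proof classifies the stable solutions of the Euler--Lagrange system by means of a Bochner identity for its Hamiltonian. Sharp div--curl inequalities follow. The exponents $2d/(d+2)<p<2$ are not covered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and main result}
Let $d\ge3$, and let $\Sigma\ne\{0\}$ be a finite-dimensional Euclidean space with skew-symmetric operators $c_1,\dots,c_d$ such that $c_jc_k+c_kc_j=-2\delta_{jk}$. The main example is the space of complex spinors with the real part of its Hermitian product, but we do not assume irreducibility. Put $c(x)=\sum_jx_jc_j$ and $D=\sum_jc_j\partial_j$. Then $D^2=-\Delta$ and $\ip{c(x)\eta}{c(y)\eta}=(x\cdot y)|\eta|^2$. For $1<p<d$ we write
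\[
 q=\frac{dp}{d-p},\qquad s=\frac p{p-1},\qquad \hat p=\frac q{q-1},
 \qquad\text{so that}\qquad \frac1q+\frac1s=\frac{d-1}d.
\]
The map $p\mapsto\hat p$ is an involution of $(1,d)$ which exchanges $q$ and $s$. Its fixed point is the conformal exponent $2d/(d+1)$. With $\X_p=\{\psi\in L^q(\R^d;\Sigma):D\psi\in L^p\}$, the problem is to compute
\[
 C_{d,p}=\inf_{\psi\in\X_p\setminus\{0\}}Q_p(\psi),\qquad Q_p(\psi)=\frac{\norm{D\psi}_p}{\norm{\psi}_q}.
\]

For real functions, the best constant in $\norm{\nabla f}_p\ge S_{d,p}\norm f_q$ is
\begin{equation}\label{eq:S}
 S_{d,p}=d\sqrt\pi\,\Bigl(\frac sq\Bigr)^{1/s}
 \biggl(\frac{\Gamma(1+d/q)\,\Gamma(1+d/s)}{\Gamma(1+d/2)\,\Gamma(d)}\biggr)^{1/d},
\end{equation}
and the optimizers are the multiples of $(\rho^s+|x-x_0|^s)^{-d/q}$ \cite{Aubin,Talenti,CNV}. Spinors $f\eta$ of constant direction give $C_{d,p}\le S_{d,p}$. Duality gives $C_{d,p}=C_{d,\hat p}$ (Lemma~\ref{lem:T}). Hence
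\begin{equation}\label{eq:upper}
 C_{d,p}\le\min\{S_{d,p},S_{d,\hat p}\}.
\end{equation}
By \eqref{eq:S}, $S_{d,\hat p}/S_{d,p}=(q/s)^{(d-1)/d}$, so the minimum switches at the conformal exponent.

Inequalities of this type were applied to zero modes of Dirac operators in \cite{BES,FL22}. Work on the best constant has concentrated on the conformal exponent, where the question is due to Frank and Loss \cite{FL22}. Their candidates, the Killing spinors, are not optimal \cite{WZ}, and Bieganowski and Mederski proposed spinors of constant direction instead \cite{BM}. Seo \cite{Seo} then proved equality in \eqref{eq:upper} at $p=2d/(d+1)$ for $d=2,3,4$ and found all optimizers. That paper is the starting point of ours. Its argument in dimensions three and four depends on conformal invariance and on the small dimension of the spinor space.

Equality in \eqref{eq:upper} is classical at $p=2$, where $\norm{D\psi}_2=\norm{\nabla\psi}_2$, and therefore also at $p=2d/(d+2)$. At other exponents, comparing $D\psi$ with $\nabla\psi$ costs a Calder\'on--Zygmund constant. We know of no earlier determination of $C_{d,p}$, $d\ge3$, at a nonconformal exponent other than these two.

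\begin{theorem}\label{thm}
Let $d\ge3$ and $1<p<d$.
\begin{enumerate}
\item[\textup{(i)}] If $p\ge2$ and $(d-4)p\le2d$, then $C_{d,p}=S_{d,p}$. The optimizers are exactly the spinors
\begin{equation}\label{eq:opt1}
 \psi(x)=\frac{\eta}{(\rho^s+|x-x_0|^s)^{d/q}},\qquad \eta\in\Sigma\setminus\{0\},\quad\rho>0,\quad x_0\in\R^d.
\end{equation}
\item[\textup{(ii)}] If $\frac{2d}{d+6}\le p\le\frac{2d}{d+2}$, then $C_{d,p}=S_{d,\hat p}<S_{d,p}$. The optimizers are exactly the spinors
\begin{equation}\label{eq:opt2}
 \psi(x)=\frac{c(x-x_0)\eta}{(\rho^q+|x-x_0|^q)^{d/q}},\qquad \eta\in\Sigma\setminus\{0\},\quad\rho>0,\quad x_0\in\R^d.
\end{equation}
\end{enumerate}
\end{theorem}

When $d\le6$, the conditions $(d-4)p\le2d$ and $p\ge2d/(d+6)$ hold automatically. In these dimensions the theorem settles every exponent outside the interval $2d/(d+2)<p<2$.

We expect equality in \eqref{eq:upper} for all $d$ and $p$, but we do not prove this. Our method does not reach the interval just mentioned, which contains Seo's exponent. For $d\ge7$ it also misses $p>2d/(d-4)$ and the dual exponents. In that last range the following bound determines the constant to within $1.6$ percent.

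\begin{proposition}\label{prop:near}
For all $d\ge3$ and $2\le p<d$,
\[
 \Bigl(1+\frac{2-s}{d(d+2)}\Bigr)^{-1}S_{d,p}\le C_{d,p}=C_{d,\hat p}\le S_{d,p}.
\]
\end{proposition}

\subsection{Consequences}
If $\Sigma$ is the exterior algebra of $\R^d$, then $D=\mathrm d+\mathrm d^*$. Theorem~\ref{thm} therefore contains sharp inequalities for differential forms.

\begin{corollary}\label{cor}
Let $u\in L^q$ be a $k$-form on $\R^d$ with $\mathrm du,\mathrm d^*u\in L^p$. Suppose either that $p$ is as in Theorem~\ref{thm}\textup{(i)}, or that $k=1$ and $p$ is as in Theorem~\ref{thm}\textup{(ii)}. Then
\begin{equation}\label{eq:forms}
 \bigl\lVert(|\mathrm du|^2+|\mathrm d^*u|^2)^{1/2}\bigr\rVert_p\ge\min\{S_{d,p},S_{d,\hat p}\}\,\norm u_q,
\end{equation}
and the constant is sharp. In the first case the optimizers are given by \eqref{eq:opt1} with $\eta$ a constant $k$-form. In the second they are the nonzero multiples of the fields $(x-x_0)(\rho^q+|x-x_0|^q)^{-d/q}$.
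\end{corollary}

For vector fields on $\R^3$, the integrand on the left is $((\Div u)^2+|\curl u|^2)^{1/2}$, and the admissible exponents are $1<p\le6/5$ and $2\le p<3$. Applying \eqref{eq:forms} to the divergence-free part of $u$ gives, for these exponents,
\[
 \norm{\curl u}_p\ge\min\{S_{3,p},S_{3,\hat p}\}\inf_{\curl v=0}\norm{u+v}_q.
\]
This is an explicit lower bound for the Sobolev--curl constant studied in \cite{Mederski}. For gradient fields and $p\le2d/(d+2)$, inequality \eqref{eq:forms} was already known as a consequence of Talenti's comparison theorem \cite{Talenti2}.

\subsection{Stable solutions of the Euler--Lagrange system}
A suitable multiple $U$ of a critical point of $Q_p$, together with $V=|DU|^{p-2}DU$, solves
\begin{equation}\label{eq:system}
 DU=|V|^{s-2}V,\qquad DV=|U|^{q-2}U,\qquad (U,V)\in\X_p\times\X_{\hat p}.
\end{equation}
For $p>2$ we call a solution \emph{stable} if
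\begin{equation}\label{eq:stable}
 \int_{\R^d}|V|^{2-s}|\nabla\varphi|^2\,dx\ge\int_{\R^d}|U|^{q-2}\varphi^2\,dx
 \qquad\text{for all }\varphi\in C_c^\infty(\R^d;\R).
\end{equation}
Every critical point with nonnegative second variation gives a stable solution (Lemma~\ref{lem:EL}). Theorem~\ref{thm} is deduced from the following classification, which thus applies to local minimizers as well as global ones.

\begin{theorem}\label{thm:stable}
Let $2<p<d$ and $(d-4)p\le2d$. Every nontrivial stable solution of \eqref{eq:system} has the form
\begin{equation}\label{eq:pair}
 U=(d\lambda)^{d/q}\Bigl(1+\frac qs\lambda^s|x-x_0|^s\Bigr)^{-d/q}\eta,\qquad
 V=-\lambda|U|^{q/s}c(x-x_0)\eta,
\end{equation}
with $\lambda>0$, $x_0\in\R^d$ and $|\eta|=1$.
\end{theorem}

\subsection{Why two corrections are needed}
Consider the Hamiltonian $H=|U|^q/q+|V|^s/s$ of the system. For the pair \eqref{eq:pair}, the function $H^\ell$ with $\ell=d/((d-1)q)$ is a multiple of $|U|$ and gives equality in \eqref{eq:stable}. We use the same power as a test function for an arbitrary solution. The Schr\"odinger--Lichnerowicz formula for $U$ and $V$ shows that $H^\ell$ is a subsolution of the operator in \eqref{eq:stable}, except for a single term of no definite sign (Proposition~\ref{prop:bochner}).

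This term is proportional to $p-2$, and it is of first order near \eqref{eq:pair}, so it cannot be absorbed by squares. We cancel it by adding the divergence of a current weighted with an incomplete beta function. The new current produces a negative term near the zeros of $V$, which involves the component of $V$ orthogonal to $c(\R^d)U$. A second current controls this component through a Hardy-type identity. It works in every dimension and needs no assumption on $\dim\Sigma$. What remains is a coercive quadratic form, and stability forces it to vanish. No rearrangement or isoperimetric inequality enters.

Several ingredients have earlier sources. The weighted Lichnerowicz formula with a sharp bound for the twistor part goes back to Hijazi \cite{Hijazi} and is used in \cite{FL22,Seo}. The vector fields $B$ and $X$ below are analogues of those in \cite[Section~4]{Seo}. Inserting a Bochner identity into a stability inequality is the method of Schoen, Simon and Yau \cite{SSY}, and Frank and Lieb \cite{FLieb} used the second variation to identify Sobolev optimizers. For the scalar critical $p$-Laplace equation, related identities are found in \cite{SZ,Ou}.

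\section{Preliminaries}

Let $T$ be convolution with $-c(x)/(|\Sph^{d-1}||x|^d)$.

\begin{lemma}\label{lem:T}
Let $1<p<d$. The operator $T$ is a bounded bijection from $L^p$ onto $\X_p$ with inverse $D$, and $C_c^\infty$ is dense in $\X_p$. For $G\in L^p\cap L^r$, $1<r<\infty$, one has $\norm{\nabla TG}_r\le C_r\norm G_r$. Moreover,
\[
 C_{d,p}^{-1}=\norm T_{p\to q}=\norm T_{\hat p\to s}=C_{d,\hat p}^{-1}.
\]
\end{lemma}

\begin{proof}
Since $T=D(-\Delta)^{-1}$, the bounds follow from the Hardy--Littlewood--Sobolev inequality and the $L^r$ boundedness of the Riesz transforms \cite{Stein}. If $\psi\in\X_p$, then $\psi-TD\psi$ is harmonic and lies in $L^q$, so it vanishes. Thus $\X_p=\dot W^{1,p}(\R^d;\Sigma)$, which gives the density. The operator $T$ is symmetric, and $\hat p$ and $s$ are the H\"older conjugates of $q$ and $p$. This gives the equality of the two norms.
\end{proof}

The next proof is that of \cite[Proposition~2.2]{Seo}, written for a general exponent.

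\begin{proposition}\label{prop:attain}
The infimum $C_{d,p}$ is attained for every $1<p<d$.
\end{proposition}

\begin{proof}
Let $M=\norm T_{p\to q}$. Choose $G_k$ with $\norm{G_k}_p=1$ such that $u_k=TG_k$ satisfies $\norm{u_k}_q\to M$. Ledoux's inequality \cite{Ledoux} states that
\[
 \norm u_q\le C\norm{\nabla u}_p^{p/q}\Bigl(\sup_{t>0}t^{d/(2q)}\norm{e^{t\Delta}u}_\infty\Bigr)^{1-p/q}.
\]
After norm-preserving translations and dilations we may therefore assume $|e^\Delta u_k(0)|\ge c>0$. Along a subsequence, $G_k\rightharpoonup G$ in $L^p$, and $u_k\to TG\ne0$ almost everywhere by Rellich's theorem.

Write $J_r(z)=|z|^{r-2}z/\norm z_r^{r-1}$ and $v_k=TJ_q(u_k)$. Then
\[
 \norm{u_k}_q=\int\ip{G_k}{v_k}\,dx\le\norm{v_k}_s\le M.
\]
Pairing $G_k+J_s(v_k)$ with $v_k$ shows that $\norm{G_k+J_s(v_k)}_p\to2$. By uniform convexity, $G_k-J_s(v_k)\to0$ in $L^p$. The sequence $v_k$ is bounded in $\dot W^{1,\hat p}$, so a subsequence converges almost everywhere. Hence $G_k\to G$ almost everywhere along a further subsequence. The Brezis--Lieb lemma \cite{BL}, applied to $G_k$ and $u_k$, yields
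\[
 M^q\le\norm{TG}_q^q+M^q(1-\norm G_p^p)^{q/p}\le M^q\bigl(\norm G_p^q+(1-\norm G_p^p)^{q/p}\bigr).
\]
Since $q>p$ and $G\ne0$, we obtain $\norm G_p=1$ and $\norm{TG}_q=M$.
\end{proof}

From now on we write
\[
 f=|U|,\qquad g=|V|,\qquad U=f\sigma,\qquad V=g\tau,
\]
where the unit spinors $\sigma$ and $\tau$ are defined on $\{f>0\}$ and $\{g>0\}$.

\begin{lemma}\label{lem:EL}
Let $U$ be a critical point of $Q_p$, multiplied by a constant so that $\norm{DU}_p^p=\norm U_q^q=:I$, and let $V=|DU|^{p-2}DU$. Then $(U,V)$ solves \eqref{eq:system}, and $Q_p(U)=Q_{\hat p}(V)=I^{1/d}$. If $p>2$ and the second variation of $Q_p$ at $U$ is nonnegative, then $(U,V)$ is stable.
\end{lemma}

\begin{proof}
The first variation gives \eqref{eq:system}. The quotients follow from $|DU|^p=g^s$ and $|DV|^{\hat p}=f^q$. For $p>2$ and $\phi\in C_c^\infty(\R^d;\Sigma)$, the second derivative of $\log Q_p(U+z\phi)$ at $z=0$ is nonnegative exactly when
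\begin{align*}
 \int g^{2-s}\bigl(|D\phi|^2+(p-2)\ip{D\phi}\tau^2\bigr)\,dx
 &\ge\int f^{q-2}\bigl(|\phi|^2+(q-2)\ip\phi\sigma^2\bigr)\,dx\\
 &\quad-\frac{q-p}I\Bigl(\int f^{q-1}\ip\phi\sigma\,dx\Bigr)^2.
\end{align*}
Take $\phi=\varphi\eta_i$ and sum over an orthonormal basis $\eta_1,\dots,\eta_\nu$ of $\Sigma$. The left side becomes $(\nu+p-2)\int g^{2-s}|\nabla\varphi|^2$. The right side becomes
\[
 (\nu+q-2)\int f^{q-2}\varphi^2\,dx-\frac{q-p}I\Bigl|\int f^{q-1}\varphi\sigma\,dx\Bigr|^2\ge(\nu+p-2)\int f^{q-2}\varphi^2\,dx,
\]
by Cauchy--Schwarz. This is \eqref{eq:stable}.
\end{proof}

The regularity argument is a standard lifting of integrability, as in \cite{MCL}.

\begin{lemma}\label{lem:reg}
Let $2<p<d$ and let $(U,V)$ solve \eqref{eq:system}. Then $U$ and $V$ are bounded and continuous, and they belong to $W^{1,r}_{\mathrm{loc}}$ for every $r<\infty$. The sets $\{f=0\}$ and $\{g=0\}$ agree up to a null set.
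\end{lemma}

\begin{proof}
Let $I_1$ be convolution with $|x|^{1-d}/|\Sph^{d-1}|$. For nonnegative $W$ and $u$ put
\[
 \mathcal A_Wu=I_1\Bigl[\bigl(I_1(Wu^{p-1})\bigr)^{1/(p-1)}\Bigr].
\]
By Lemma~\ref{lem:T}, $f\le\mathcal A_Wf$ for $W=f^{q-p}\in L^{d/p}$. Since $p-1\ge1$, the expression $\mathcal A_Wu$ is monotone and subadditive in each of $W$ and $u$. For $q\le r<\infty$ we have $p/d+(p-1)/r<1$, so H\"older's inequality and two fractional integrations give
\[
 \norm{\mathcal A_Wu}_r\le C_r\norm W_{d/p}^{1/(p-1)}\norm u_r.
\]

Fix such an $r$. Let $W_0$ be the restriction of $W$ to $\{|x|\le k,\ f\le k\}$, and let $W_1=W-W_0$. For large $k$, the map $\mathcal A=\mathcal A_{W_1}$ reduces the norms of both $L^q$ and $L^r$ by a factor $1/2$. Also $u_0=\mathcal A_{W_0}f\in L^q\cap L^r$, because $f$ is bounded on the set where $W_0\ne0$. Iterating $f\le u_0+\mathcal Af$ and using $\mathcal A^jf\to0$ in $L^q$, we get $f\le\sum_{j\ge0}\mathcal A^ju_0\in L^r$.

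Thus $DV\in L^r$ for every finite $r\ge\hat p$. It follows that $V=TDV$ is bounded and that $\nabla V\in L^r$ for these $r$. Then $DU\in L^p\cap L^\infty$, and the same reasoning applies to $U$.

Finally, $\nabla V=0$ almost everywhere on $\{g=0\}$, so $f^{q-1}=|DV|=0$ almost everywhere there. The converse is symmetric.
\end{proof}

\section{Integral identities}

We write $n=d-1$ for the rest of the paper.

\subsection{The weighted identity}
Let $\sigma$ be a weakly differentiable unit spinor. Define a vector field $P_\sigma$ and spinors $\xi_\sigma$ and $\Sw_j^\sigma$ by
\begin{equation}\label{eq:split}
 \begin{gathered}
  (P_\sigma)_j=\ip{c_jD\sigma}\sigma,\qquad \xi_\sigma=D\sigma+c(P_\sigma)\sigma,\\
  \partial_j\sigma=\frac1n\bigl(c_jc(P_\sigma)+(P_\sigma)_j\bigr)\sigma-\frac1dc_j\xi_\sigma+\Sw_j^\sigma.
 \end{gathered}
\end{equation}
We use the notation $|\Sw^\sigma|^2=\sum_j|\Sw_j^\sigma|^2$ and $\Sw_v^\sigma=\sum_jv_j\Sw_j^\sigma$.

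\begin{lemma}\label{lem:algebra}
One has $\xi_\sigma\perp c(\R^d)\sigma$, $\Sw_j^\sigma\perp\sigma$, and
\begin{equation}\label{eq:kato}
 |\nabla\sigma|^2-|D\sigma|^2=|\Sw^\sigma|^2-\frac{d-2}n|P_\sigma|^2-\frac nd|\xi_\sigma|^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ip{D\sigma}{c_j\sigma}=-(P_\sigma)_j$, the spinor $\xi_\sigma$ is orthogonal to each $c_j\sigma$. Hence $|D\sigma|^2=|P_\sigma|^2+|\xi_\sigma|^2$. In the second line of \eqref{eq:split}, the left side and the first two terms on the right are orthogonal to $\sigma$, and so is $\Sw_j^\sigma$. Multiplying that line by $c_j$ and summing gives $\sum_jc_j\Sw_j^\sigma=0$. By these relations, the three terms on the right are mutually orthogonal as elements of $\Sigma^d$. Their squared norms are $|P_\sigma|^2/n$, $|\xi_\sigma|^2/d$ and $|\Sw^\sigma|^2$.
\end{proof}

If $\sigma$ is smooth, then $\Div P_\sigma=|\nabla\sigma|^2-|D\sigma|^2$. Our solutions need not have second derivatives, so we use a weak form of this formula.

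\begin{lemma}\label{lem:weak}
Let $\psi=|\psi|\sigma$ be continuous and in $W^{1,2}_{\mathrm{loc}}(\R^d)$. Let $A$ be a real function on $\{\psi\ne0\}$ such that $\Theta=A\psi/|\psi|^2$, extended by zero, lies in $W^{1,2}(\R^d)$ and has compact support. Then
\[
 \int_{\{\psi\ne0\}}\Bigl(\nabla A\cdot P_\sigma+A\bigl(|\nabla\sigma|^2-|D\sigma|^2\bigr)\Bigr)\,dx=0.
\]
\end{lemma}

\begin{proof}
Since $D^2=-\Delta$, the function $\ip{\nabla\psi}{\nabla\Theta}-\ip{D\psi}{D\Theta}$ has integral zero. It vanishes almost everywhere on $\{\psi=0\}$. Elsewhere, write $\psi=u\sigma$ and $\Theta=v\sigma$, so that $A=uv$. Then
\begin{align*}
 \ip{\nabla\psi}{\nabla\Theta}&=\nabla u\cdot\nabla v+A|\nabla\sigma|^2,\\
 \ip{D\psi}{D\Theta}&=\nabla u\cdot\nabla v+A|D\sigma|^2-\nabla A\cdot P_\sigma.\qedhere
\end{align*}
\end{proof}

Below, $\Div P_\sigma$ is an abbreviation for either side of \eqref{eq:kato}, and divergences of products are expanded by the Leibniz rule. The resulting formulas are algebraic identities between first derivatives. We integrate them only where Lemma~\ref{lem:weak} permits.

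\subsection{The Hamiltonian}
For the remainder of this section and in Sections~\ref{sec:sign} and~\ref{sec:equality}, we assume $2<p<d$ and let $(U,V)$ be a nontrivial solution of \eqref{eq:system}. Set
\[
 m=\frac d{ns},\qquad \ell=\frac d{nq},\qquad \eps=m-\ell,\qquad b=1-\frac2p=\frac2s-1,\qquad \gamma=b+2\ell.
\]
These numbers satisfy
\begin{equation}\label{eq:params}
 \begin{gathered}
  m+\ell=1,\qquad d(1+b)=2nm,\qquad n\eps=1+db,\qquad b+\ell=\frac{(d-2)m}d,\\
  \gamma=1-\frac{2m}d=\frac{n-1-b}n=\frac2s-\eps,\qquad \gamma-\frac2q=\frac{(d-2)\eps}d,\\
  0<b<\frac{d-2}d,\qquad \frac1n<\eps<m<1.
 \end{gathered}
\end{equation}
The hypothesis $(d-4)p\le2d$ is equivalent to $db\le4$. It is not used before Section~\ref{sec:sign}.

Let $H=f^q/q+g^s/s$ and $\Omega=\{H>0\}$. By Lemma~\ref{lem:reg}, $fg>0$ almost everywhere in $\Omega$, and all pointwise formulas are understood on that set. Define the scalars
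\[
 \theta=\frac{g^s}{sH},\qquad t=1-\theta,\qquad \omega=\frac{qsH}{dfg},\qquad w=g^{2-s}H^{2\ell}=(s\theta)^bH^\gamma,
\]
and the vector fields
\[
 \begin{gathered}
  B_j=\ip{c_j\tau}\sigma,\qquad P=qP_\sigma,\qquad R=sP_\tau,\qquad Z=R-P,\\
  L=\nabla\log H,\qquad Y=\nabla\log(\theta/t),\qquad X=Y-\omega B.
 \end{gathered}
\]
Put $N=1-|B|^2$. We also use the abbreviations
\[
 \alpha=\frac{g^{s-1}}f=\frac{d\theta\omega}q,\qquad \beta=\frac{f^{q-1}}g=\frac{dt\omega}s,
\]
for which $\beta-\alpha=n(m-\theta)\omega$ and $\alpha\beta=n^2m\ell\,\theta t\omega^2$.

The system reads $D\sigma=\alpha\tau-c(\nabla\log f)\sigma$ and $D\tau=\beta\sigma-c(\nabla\log g)\tau$. Therefore
\begin{equation}\label{eq:Pxi}
 \begin{aligned}
  P_\sigma&=\nabla\log f+\alpha B,&\qquad \xi_\sigma&=\alpha(\tau+c(B)\sigma),&\qquad |\xi_\sigma|^2&=\alpha^2N,\\
  P_\tau&=\nabla\log g-\beta B,&\qquad \xi_\tau&=\beta(\sigma-c(B)\tau),&\qquad |\xi_\tau|^2&=\beta^2N.
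 \end{aligned}
\end{equation}
In particular $0\le N\le1$. The terms containing $B$ cancel in $\nabla H$, which equals $f^qP_\sigma+g^sP_\tau$. We obtain
\begin{equation}\label{eq:gradients}
 \begin{gathered}
  Y=Z+d\omega B,\qquad X=Z+n\omega B,\qquad \nabla\theta=\theta tY,\\
  L=tP+\theta R=P+\theta Z=P+d\theta X-n\theta Y,\\
  q\nabla\log f=L-\theta Y,\qquad s\nabla\log g=L+tY.
 \end{gathered}
\end{equation}
Formula \eqref{eq:kato} becomes
\begin{equation}\label{eq:divPR}
 \begin{aligned}
  \Div P&=q|\Sw^\sigma|^2-\frac{(d-2)\ell}d|P|^2-n^2\ell\theta^2\omega^2N,\\
  \Div R&=s|\Sw^\tau|^2-\frac{(d-2)m}d|R|^2-n^2mt^2\omega^2N.
 \end{aligned}
\end{equation}

The left side of the next identity equals $(\ell g^{2-s}\varphi)^{-1}\bigl(\Div(g^{2-s}\nabla\varphi)+f^{q-2}\varphi\bigr)$ for $\varphi=H^\ell$.

\begin{proposition}\label{prop:bochner}
Almost everywhere in $\Omega$,
\begin{equation}\label{eq:bochner}
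 \begin{aligned}
  \frac{\Div(wL)}w-\ell|L|^2+\frac{\alpha\beta}\ell
  &=tq|\Sw^\sigma|^2+\theta s|\Sw^\tau|^2\\
  &\quad+t\Bigl(\frac{d-2}d\,\eps|P|^2+m\theta|X|^2+n^2\eps\theta^2\omega^2N+b\,P\cdot Y\Bigr).
 \end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:gradients}, $\nabla\log w=\gamma L+btY$ and $\Div L=t\Div P+\theta\Div R+\theta t\,Y\cdot Z$. The left side of \eqref{eq:bochner} is therefore
\[
 t\Div P+\theta\Div R+(b+\ell)|L|^2+bt\,P\cdot Y+(1+b)\theta t\,Y\cdot Z+n^2m\theta t\omega^2.
\]
Insert \eqref{eq:divPR} and $|L|^2=t|P|^2+\theta|R|^2-\theta t|Z|^2$. Since $b+\ell=(d-2)m/d$, the terms in $|R|^2$ cancel, and $|P|^2$ has the coefficient $t(d-2)\eps/d$. Apart from these terms, the $\Sw$ terms and $bt\,P\cdot Y$, we are left with $\theta t$ times
\[
 (1+b)Y\cdot Z-(b+\ell)|Z|^2+n^2m\omega^2-n^2(\ell\theta+mt)\omega^2N.
\]
Now $Y=Z+d\omega B$, $d(1+b)=2nm$ and $|B|^2+N=1$. Hence this expression equals
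\[
 m|Z+n\omega B|^2+n^2(m-\ell\theta-mt)\omega^2N=m|X|^2+n^2\eps\theta\omega^2N.\qedhere
\]
\end{proof}

\subsection{The two corrections}
Let $\mu=tw$. To remove the term $b\,P\cdot Y$ we use
\begin{equation}\label{eq:h}
 \begin{aligned}
  h(\theta)&=b\,\theta^{-b}(1-\theta)^{b-n}\int_\theta^1u^{b-1}(1-u)^{n-b-1}\,du\\
  &=b\,\theta^{-b}\int_0^1(\theta+tv)^{b-1}(1-v)^{n-b-1}\,dv.
 \end{aligned}
\end{equation}
The second formula shows that $h$ is smooth and positive on $(0,1]$, with $h(1)=b/(n-b)$. The first shows that $\theta^bh$ has a finite limit at $0$. From the two formulas,
\begin{equation}\label{eq:hode}
 \theta t\,h'=(n\theta-b)h-b,\qquad \theta h\le\frac b{n-b}.
\end{equation}
The function $a(\theta)=\theta^b(1+h(\theta))$ has derivative $\theta^b((n-b)h-b)/t$. This extends continuously to both endpoints, so $a\in C^1[0,1]$.

\begin{lemma}\label{lem:currents}
Almost everywhere in $\Omega$,
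\begin{equation}\label{eq:first}
 \begin{aligned}
  \frac{\Div(\mu hP)}\mu=-b\,P\cdot Y+h\Bigl(q|\Sw^\sigma|^2&+\frac{(d-2)m+2\ell}d|P|^2\\
  &+(d-2m)\theta\,P\cdot X-n^2\ell\theta^2\omega^2N\Bigr).
 \end{aligned}
\end{equation}
The quantity $\mathcal F=\mu^{-1}\Div(\mu\theta N\omega B)$ is given by
\begin{equation}\label{eq:second}
 \begin{aligned}
  \mathcal F&=\theta\omega^2N\Bigl[n(m-\theta)\Bigl(1-\frac2d|B|^2\Bigr)-\theta|B|^2\Bigr]
  +\theta\omega N\,B\cdot\Bigl(\frac{2\ell}dP-\eps\theta X\Bigr)\\
  &\quad+2\theta\omega\bigl(\ip{\Sw_B^\tau}{c(B)\sigma}-\ip{\Sw_B^\sigma}{c(B)\tau}\bigr).
 \end{aligned}
\end{equation}
The last two inner products are bounded in absolute value by $\sqrt N|\Sw^\tau|$ and $\sqrt N|\Sw^\sigma|$, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq:gradients} and $n\gamma=n-1-b$,
\[
 \nabla\log\mu=\gamma L+(bt-\theta)Y=\gamma(P+d\theta X)+(b-n\theta)Y.
\]
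Together with \eqref{eq:hode} and \eqref{eq:divPR}, this gives \eqref{eq:first}.

For the second current, note that
\begin{equation}\label{eq:current2}
 \mu\theta N\omega B=\frac1dH^{-\eps}f^{q-2}N\,(fgB).
\end{equation}
The system gives $\Div(fgB)=\ip{DV}U-\ip V{DU}=fg(\beta-\alpha)$. Hence
\[
 \frac{\mathcal F}{\theta\omega}=(\beta-\alpha)N+N\,B\cdot\bigl((q-2)\nabla\log f-\eps L\bigr)+B\cdot\nabla N.
\]
Since $q\nabla\log f=P-d\theta\omega B$ and $L=P+\theta X-n\theta\omega B$, we have
\[
 (q-2)\nabla\log f-\eps L=\frac{2\ell}dP-\eps\theta X-\theta\omega B.
\]

It remains to compute
\[
 B\cdot\nabla N=2\ip{\partial_B\tau}{c(B)\sigma}-2\ip{\partial_B\sigma}{c(B)\tau},\qquad \partial_B=B\cdot\nabla.
\]
We insert the decomposition \eqref{eq:split} for $\sigma$ and $\tau$. For every vector $v$,
\[
 \ip{(c(B)c(v)+B\cdot v)\sigma}{c(B)\tau}=-|B|^2\,v\cdot B+|B|^2\,v\cdot B=0,
\]
and the same holds with $\sigma$ and $\tau$ exchanged. Thus $P_\sigma$ and $P_\tau$ do not contribute. By \eqref{eq:Pxi}, $\ip{\xi_\sigma}\tau=\alpha N$ and $\ip{\xi_\tau}\sigma=\beta N$. We conclude that
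\[
 B\cdot\nabla N=-\frac2d(\beta-\alpha)|B|^2N+2\ip{\Sw_B^\tau}{c(B)\sigma}-2\ip{\Sw_B^\sigma}{c(B)\tau},
\]
which proves \eqref{eq:second}. Finally, $\Sw_B^\tau$ is orthogonal to $\tau$, and the component of $c(B)\sigma$ orthogonal to $\tau$ has squared norm $|B|^2N$. This gives the first bound, and the second is symmetric.
\end{proof}

Define
\[
 K=\frac{2d\,\ell b}{(d-2)m},\qquad \kappa(\theta)=\frac{d-2}d\bigl(\eps+mh(\theta)\bigr),
\]
and let $\E$ be the sum of the right sides of \eqref{eq:bochner} divided by $t$, of \eqref{eq:first}, and of $K$ times \eqref{eq:second}:
\begin{equation}\label{eq:E}
 \begin{aligned}
  \E&=q(1+h)|\Sw^\sigma|^2+\frac{s\theta}t|\Sw^\tau|^2+\Bigl(\kappa+\frac{2\ell h}d\Bigr)|P|^2+(d-2m)\theta h\,P\cdot X\\
  &\quad+m\theta|X|^2+n^2\theta^2(\eps-\ell h)\omega^2N+K\mathcal F.
 \end{aligned}
\end{equation}

\begin{proposition}\label{prop:integral}
Suppose that $(U,V)$ is stable. If $\chi$ has compact support in $\Omega$ and lies in $W^{1,r}$ for all $r<\infty$, then
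\begin{equation}\label{eq:integral}
 \int_\Omega\chi^2\mu\,\E\,dx\le\frac1\ell\int_\Omega w|\nabla\chi|^2\,dx-2\int_\Omega\chi\mu\,\nabla\chi\cdot(hP+K\theta N\omega B)\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Consider the field $\mathcal J=wL+\mu(hP+K\theta N\omega B)$. By \eqref{eq:gradients} and \eqref{eq:current2},
\[
 \mathcal J=s^ba(\theta)H^{\gamma-1}f^qP_\sigma+H^{-\eps}g^2P_\tau+\frac KdH^{-\eps}f^{q-1}gNB.
\]
On $\{H>0\}$, the spinors $a(\theta)H^{\gamma-1}f^{q-2}U$ and $H^{-\eps}V$ are $C^1$ functions of $(U,V)$, because $a\in C^1[0,1]$, $q>2$ and $s>1$. Lemma~\ref{lem:weak} therefore applies to the first two terms multiplied by $\chi^2$. The third term is a locally Lipschitz function of $(U,V)$, smooth where $fg>0$, so it belongs to $W^{1,2}_{\mathrm{loc}}(\Omega)$. It follows that
\[
 \int_\Omega\chi^2\Div\mathcal J\,dx=-2\int_\Omega\chi\nabla\chi\cdot\mathcal J\,dx.
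\]

Since $f$ and $g$ are bounded, \eqref{eq:stable} extends to compactly supported functions in $W^{1,2}$. For $\varphi=\chi H^\ell$ it says that $\int\chi^2w\alpha\beta\le\int w|\nabla\chi+\ell\chi L|^2$, or
\[
 \int_\Omega\chi^2w\Bigl(\frac{\alpha\beta}\ell-\ell|L|^2\Bigr)dx\le2\int_\Omega\chi w\,\nabla\chi\cdot L\,dx+\frac1\ell\int_\Omega w|\nabla\chi|^2\,dx.
\]
Add the last two displays. By Proposition~\ref{prop:bochner} and Lemma~\ref{lem:currents}, the integrand on the left is $\chi^2\mu\,\E$.
\end{proof}

To let $\chi$ approach the common zeros of $U$ and $V$ we need one more estimate.

\begin{lemma}\label{lem:zeros}
The function $H^\gamma|L|^2$ is integrable on every bounded subset of $\Omega$.
\end{lemma}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty(\R^d)$ and $\delta>0$, and put $A_\delta=g^2(H+\delta)^{-\eps}$. Apply Lemma~\ref{lem:weak} to $V$ with $A=\chi^2A_\delta$. We have
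\[
 \nabla\log A_\delta=2P_\tau+2\beta B-\eps\,\frac{f^qP_\sigma+g^sP_\tau}{H+\delta},\qquad g^s\le sH.
\]
Using \eqref{eq:kato} and $2-\frac{d-2}n-s\eps=s\ell$, we get
\[
 s\ell\int_\Omega\chi^2A_\delta|P_\tau|^2\,dx\le\int_\Omega\chi^2A_\delta\beta^2\,dx
 +2\int_\Omega\chi A_\delta|P_\tau|\Bigl(\chi\beta+\chi\frac{f^q|P_\sigma|}H+|\nabla\chi|\Bigr)dx.
\]
The left side is finite because $g|P_\tau|\le\sqrt d\,|\nabla V|$. Similarly $f|P_\sigma|\le\sqrt d\,|\nabla U|$. Uniformly in $\delta$,
\[
 A_\delta\le CH^\gamma,\qquad A_\delta\beta^2\le CH^{2-2/q-\eps},\qquad
 A_\delta\frac{f^{2q}|P_\sigma|^2}{H^2}\le CH^{\gamma-2/q}|\nabla U|^2.
\]
All three powers of $H$ are positive by \eqref{eq:params}. Young's inequality and the limit $\delta\downarrow0$ show that $\chi^2g^2H^{-\eps}|P_\tau|^2$ is integrable. The lemma follows, since
\[
 H^\gamma|L|^2\le C\bigl(H^{\gamma-2/q}|\nabla U|^2+g^2H^{-\eps}|P_\tau|^2\bigr).\qedhere
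\]
\end{proof}

\section{The sign of the remainder}\label{sec:sign}

We now assume $db\le4$. The first lemma controls the mixed term $P\cdot X$ in \eqref{eq:E}.

\begin{lemma}\label{lem:h}
For $0<\theta\le1$ one has $(d-2m)^2\theta h^2\le\frac{16}5m\kappa$.
\end{lemma}

\begin{proof}
Let $\Upsilon=\theta h^2/(\eps+mh)$. Since $\Upsilon\le\theta h/m\to0$ as $\theta\downarrow0$, this function attains its maximum in $(0,1]$. At a maximum point $\theta t\,\Upsilon'=0$, whether or not $\theta=1$. We evaluate everything at such a point. Put
\[
 e=\frac\eps m\in(0,1),\qquad v=\frac he,\qquad y=\frac{1+v}{2+v}.
\]
Then $\theta t\,\Upsilon'/\Upsilon=t+\theta th'/(yh)$. By \eqref{eq:hode}, the vanishing of this expression means that $(n-y)\theta h=b(1+h)-yh$. Since $m\Upsilon=\theta h\,v/(1+v)$ and $y<1$,
\[
 (d-2)m\Upsilon\le\frac{bv(1+ev)}{1+v}-\frac{ev^2}{2+v}
 =bv-\frac{b(1-e)v^2}{1+v}-\frac{ev^2}{2+v}
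 \le bv-\frac{(b+e')v^2}{2+v},
\]
where $e'=e(1-b)$. Write $v^2/(2+v)=(2+v)-4+4/(2+v)$. The inequality of arithmetic and geometric means then gives
\[
 (d-2)m\Upsilon\le2b+4e'-4\sqrt{e'(b+e')}=\frac{2b^2}{\bigl(\sqrt{b+e'}+\sqrt{e'}\bigr)^2}.
\]

By \eqref{eq:params} and $1/d\ge b/4$, we have $e=2(b+1/d)/(1+b)\ge5b/(2(1+b))$. Consequently
\[
 (d-2)m\Upsilon\le\frac{4b(1+b)^2}{\Lambda(b)^2},\qquad \Lambda(b)=\sqrt{(1+b)(7-3b)}+\sqrt{5(1-b^2)}.
\]
The bounds $b\le4/d$ and $b<1-2/d$ imply $b\le2/3$. On $[0,2/3]$ the function $\Lambda$ is concave. Its endpoint values $\sqrt7+\sqrt5$ and $5/\sqrt3+5/3$ both exceed $\sqrt{20}$. Therefore
\[
 (d-2)m\Upsilon\le\frac{b(1+b)^2}5\le\frac{4(1+b)^2}{5d}\le\frac4{5d}\Bigl(\frac{2m(d-2)}{d-2m}\Bigr)^2.
\]
In the last step we used $2m(d-2)/(d-2m)=(1+b)(d-2)/(d-2-b)$. This bound on the maximum of $\Upsilon$ is the assertion.
\end{proof}

\begin{proposition}\label{prop:coercive}
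There is $c=c(d,p)>0$ such that, almost everywhere in $\Omega$,
\[
 \E\ge c\bigl(|\Sw^\sigma|^2+\theta|\Sw^\tau|^2+(1+h)|P|^2+\theta|X|^2+\theta\omega^2N\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:h} and $2/\sqrt5<9/10$,
\[
 (d-2m)\theta h\,|P\cdot X|\le\frac9{10}\bigl(\kappa|P|^2+m\theta|X|^2\bigr).
\]

Next we estimate the four mixed terms of $K\mathcal F$. We use Young's inequality, $N|B|^2\le1/4$ and $\kappa\ge(d-2)\eps/d$, together with two consequences of \eqref{eq:params}: $\eps^2\le m$, and $5\ell^2\le\frac12d(d-2)\eps$. The latter follows from $n\ell\le(d-2)/2$ and $n\eps\ge1$. We obtain
\begin{align*}
 \frac{2\ell}dK\theta\omega N|B||P|&\le\frac\kappa{20}|P|^2+\frac12K^2\theta^2\omega^2N,\\
 K\eps\theta^2\omega N|B||X|&\le\frac{m\theta}{20}|X|^2+\frac54K^2\theta^2\omega^2N,\\
 2K\theta\omega\sqrt N|\Sw^\sigma|&\le\frac q2|\Sw^\sigma|^2+K^2\theta^2\omega^2N,\\
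 2K\theta\omega\sqrt N|\Sw^\tau|&\le\frac{s\theta}{2t}|\Sw^\tau|^2+\frac2sK^2\theta t\omega^2N.
\end{align*}
Combining these bounds with \eqref{eq:second} and $\theta h\le b/(n-b)$ gives
\[
 \E\ge\frac q2|\Sw^\sigma|^2+\frac{s\theta}{2t}|\Sw^\tau|^2+\frac1{20}\bigl(\kappa|P|^2+m\theta|X|^2\bigr)+\Phi(\theta)\,\theta\omega^2N,
\]
where
\[
 \Phi(\theta)=n^2\eps\theta-\frac{n^2\ell b}{n-b}+K\Bigl[n(m-\theta)\Bigl(1-\frac2d|B|^2\Bigr)-\theta|B|^2\Bigr]-\frac2sK^2(1-\theta)-3K^2\theta.
\]
For fixed $|B|\in[0,1]$, the function $\Phi$ is affine. It suffices to bound $\Phi(0)$ and $\Phi(1)$ from below.

From \eqref{eq:params} we have
\[
 K=\frac{2(1-\eps)(n\eps-1)}{(d-2)(1+\eps)}.
\]
Here $1+\eps\ge d/n$ and $(1-\eps)(n\eps-1)\le(d-2)^2/(4n)$. Also $n\eps-1\le(d-2)\eps$ and $(1-\eps)/(1+\eps)\le(d-2)/d$. Hence
\begin{equation}\label{eq:K}
 K\le\frac{d-2}{2d},\qquad K\le\frac{2(d-2)}d\,\eps.
\end{equation}
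Moreover $b<(d-2)/d\le n/6$, because $(d-3)(d-4)\ge0$. Thus $n/(n-b)\le6/5$.

At $\theta=0$ we use $1/s=nm/d$ and $Knm(d-2)/d=2n\ell b$ to find
\[
 \Phi(0)\ge2n\ell b\Bigl(1-\frac n{2(n-b)}-\frac{2K}{d-2}\Bigr)\ge2n\ell b\Bigl(1-\frac35-\frac13\Bigr)>0.
\]
At $\theta=1$ we use $n\ell\le(d-2)/2$, $b\le\eps$ and \eqref{eq:K}. The latter gives $K^2\le(d-2)^2\eps/d^2\le(d-2)\eps/8$. Therefore
\[
 \Phi(1)\ge n^2\eps-\frac65n\ell b-K(n\ell+1)-3K^2
 \ge\eps\Bigl(n^2-(d-2)\Bigl(\frac35+1+\frac38\Bigr)\Bigr)>0.\qedhere
\]
\end{proof}

\begin{remark}
The assumption $db\le4$ enters only through Lemma~\ref{lem:h}. The identity \eqref{eq:bochner} is algebraic and holds for $p<2$ as well. In that case, however, the weight $g^{2-s}$ is unbounded near the zeros of $V$, and the function $h$ in \eqref{eq:h} is negative, so the sign argument breaks down.
\end{remark}

\section{Cases of equality}\label{sec:equality}

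\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\emph{Step 1: The remainder vanishes.} By Proposition~\ref{prop:coercive},
\[
 |hP+K\theta N\omega B|^2\le C(1+h)\E.
\]
Also $\mu(1+h)\le w(1+h)=s^ba(\theta)H^\gamma\le CH^\gamma$. Hence Proposition~\ref{prop:integral} and Young's inequality give
\begin{equation}\label{eq:cacc}
 \int_\Omega\chi^2\mu\,\E\,dx\le C\int_\Omega H^\gamma|\nabla\chi|^2\,dx.
\end{equation}
Choose a smooth $\zeta\colon\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Take $\chi=\zeta(|x|/r)\bigl(1-\zeta(H/\delta)\bigr)$. The right side of \eqref{eq:cacc} is then at most
\[
 C\int_{\{|x|\le2r,\ \delta\le H\le2\delta\}}H^\gamma|L|^2\,dx+\frac C{r^2}\int_{\{|x|\le2r\}}H^\gamma\,dx.
\]
The first term tends to zero as $\delta\downarrow0$, by Lemma~\ref{lem:zeros}. Since $H\in L^1$, H\"older's inequality bounds the second by $Cr^{d(1-\gamma)-2}=Cr^{-2\ell}$. Letting $\delta\downarrow0$ and then $r\to\infty$, we conclude that $\E=0$ almost everywhere. Thus
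\begin{equation}\label{eq:vanish}
 \Sw^\sigma=0,\qquad \Sw^\tau=0,\qquad P=X=0,\qquad N=0\qquad\text{a.e.\ in }\Omega.
\end{equation}

\emph{Step 2: $U$ has constant direction and no zeros.} Let $O$ be a component of $\{f>0\}$. By \eqref{eq:split}, \eqref{eq:Pxi} and \eqref{eq:vanish}, $\sigma$ equals a constant unit spinor $\eta$ on $O$. By \eqref{eq:gradients},
\[
 \nabla\log\frac{H^\ell}f=\frac\ell d(P+d\theta X)=0.
\]
So $H=(d\lambda/q)f^{1/\ell}$ on $O$ for some $\lambda>0$. It follows that
\[
 |\nabla f|=|DU|=g^{s-1}\le CH^{1/p}\le Cf^{1/(p\ell)}\qquad\text{on }O.
\]
Since $p\ell=(d-p)/n<1$ and $f$ is bounded, $\nabla\log f$ is bounded on $O$. If $O$ had a boundary, some ball in $O$ would touch it at a zero of $f$, and $\log f$ would be Lipschitz on that ball. This is impossible, so $O=\R^d$.

\emph{Step 3: The profile.} Put $\Psi=f^{-q/s}V\in W^{1,2}_{\mathrm{loc}}(\R^d)$. From \eqref{eq:vanish}, \eqref{eq:Pxi} and \eqref{eq:gradients} we have
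\[
 c(B)\tau=\eta,\qquad \tau=-c(B)\eta,\qquad P_\tau=-\frac{n\omega}sB,\qquad \nabla\log|\Psi|=\frac Ys=\frac\omega sB.
\]
Hence \eqref{eq:split} gives $\partial_j\tau=-(\omega/s)(c_j\eta+B_j\tau)$. Since $1+q/s=1/\ell$,
\[
 \partial_j\Psi=-\frac{\omega|\Psi|}s\,c_j\eta=-\frac qdHf^{-1/\ell}c_j\eta=-\lambda c_j\eta.
\]
The spinor $\Psi$ takes values in $c(\R^d)\eta$, so $\Psi=-\lambda c(x-x_0)\eta$ for some $x_0$. Finally, $1/\ell-q=-q/d$, and therefore
\[
 \frac{d\lambda}qf^{-q/d}=\frac H{f^q}=\frac1q+\frac{\lambda^s|x-x_0|^s}s.
\]
This is \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
(i) Let $p>2$. A minimizer exists by Proposition~\ref{prop:attain}. By Lemma~\ref{lem:EL} and Theorem~\ref{thm:stable}, every minimizer has the form \eqref{eq:opt1}. All spinors of that form have quotient $S_{d,p}$, which proves the assertion. For $p=2$ we have
\[
 \norm{D\psi}_2^2=\norm{\nabla|\psi|}_2^2+\int|\psi|^2|\nabla\sigma|^2\,dx,
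\]
and the assertion follows from the scalar inequality and its equality cases.

(ii) The exponent $\hat p$ satisfies the assumptions of (i). Hence $C_{d,p}=C_{d,\hat p}=S_{d,\hat p}$, and this is less than $S_{d,p}$ because $q<s$. By Lemma~\ref{lem:EL}, the relation \eqref{eq:system} is a bijection between the normalized minimizers $U$ of $Q_p$ and the normalized minimizers $V$ of $Q_{\hat p}$. By (i), the latter are of the form $V=(\rho^q+|x-x_0|^q)^{-d/s}\eta$. Then $|U|^{q-2}U=DV$ is a negative multiple of
\[
 |x-x_0|^{q-2}(\rho^q+|x-x_0|^q)^{-d(q-1)/q}\,c(x-x_0)\eta.
\]
Thus $U$ has the form \eqref{eq:opt2}, and every such spinor is a multiple of one obtained in this way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take for $\Sigma$ the exterior algebra, with $c(v)\eta=v\wedge\eta-\iota_v\eta$. For a form of pure degree, $|Du|^2=|\mathrm du|^2+|\mathrm d^*u|^2$. So \eqref{eq:forms} follows from Theorem~\ref{thm}, and it remains to select the optimizers of the given degree. For \eqref{eq:opt1} this is immediate.

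For \eqref{eq:opt2}, let $\eta_j$ be the component of $\eta$ of degree $j$. For fixed $v$, the forms $v\wedge\eta_j$ and $\iota_v\eta_j$, $0\le j\le d$, are mutually orthogonal. Suppose that $c(v)\eta$ is a $1$-form for every $v$. Then $\iota_v\eta_j=0$ for $j\ne2$ and $v\wedge\eta_2=0$, for all $v$. Since $d\ge3$, this forces $\eta=\eta_0$.
\end{proof}

\section{Large exponents in high dimensions}

This section is independent of the Euler--Lagrange system. It uses Lemma~\ref{lem:weak} and symmetric decreasing rearrangement, which we denote by a star.

\begin{proof}[Proof of Proposition~\ref{prop:near}]
We may assume $p>2$ and $0\ne\psi\in C_c^\infty$. Write $\psi=f\sigma$, so that
\[
 |D\psi|^2=|\nabla f|^2+f^2|D\sigma|^2-\nabla(f^2)\cdot P_\sigma.
\]
For $z>0$, Lemma~\ref{lem:weak} with $A=(f^2-z^2)_+$ gives
\[
 \int_{\{f>z\}}\bigl(|D\psi|^2-|\nabla f|^2\bigr)dx=\int_{\{f>z\}}\bigl(z^2|D\sigma|^2+(f^2-z^2)|\nabla\sigma|^2\bigr)dx\ge0.
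\]
Apply the P\'olya--Szeg\H{o} inequality to $(f-z)_+$, and recall that $\nabla f^*=0$ almost everywhere on each level set of $f^*$. We obtain $\int_{|x|<r}|\nabla f^*|^2\le\int_{|x|<r}(|D\psi|^*)^2$ for all $r$. Hence, for every nonnegative radial nonincreasing $W$,
\begin{equation}\label{eq:PS}
 \int W|\nabla f^*|^2\,dx\le\norm W_{p/(p-2)}\norm{D\psi}_p^2.
\end{equation}

Define radial functions
\[
 G(r)=r^{1-d}\int_0^rf^*(y)^{q-1}y^{d-1}\,dy,\qquad \widetilde G(r)=\sup_{y\ge r}G(y).
\]
Integration by parts gives $\norm f_q^q=\int G|\nabla f^*|$. Similarly, for $u(r)=\int_r^\infty G^{s-1}$, the scalar Sobolev inequality gives
\[
 \int G^s\,dx=\int(f^*)^{q-1}u\,dx\le S_{d,p}^{-1}\norm f_q^{q-1}\norm G_s^{s-1}.
\]
Thus $\norm G_s\le S_{d,p}^{-1}\norm f_q^{q-1}$. Now use Cauchy--Schwarz, then \eqref{eq:PS} with $W=\widetilde G^{2-s}$, and then Young's inequality:
\begin{equation}\label{eq:young}
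 \norm f_q^q\le\biggl(\int\Bigl(\frac s2G^2\widetilde G^{s-2}+\Bigl(1-\frac s2\Bigr)\widetilde G^s\Bigr)dx\biggr)^{1/s}\norm{D\psi}_p.
\end{equation}

Let $\delta=s(2-s)/(d(d+2))$ and $\Pi(y)=\frac s2y^2+1-\frac s2-(1+\delta)y^s$. The function $\Pi$ decreases on $[0,1]$, and $\int_0^1\Pi(y)y^{d-1}\,dy=0$. Hence $\int_{y_1}^1\Pi(y)y^{d-1}\,dy\le0$ for all $y_1\in[0,1]$. On each component $(r_1,r_2)$ of $\{G<\widetilde G\}$ we have $\widetilde G=G(r_2)$. Since $G(r)/r$ is nonincreasing, we also have $G/\widetilde G\ge r/r_2$ there. Elsewhere $\Pi(G/\widetilde G)=\Pi(1)<0$. It follows that $\int\widetilde G^s\,\Pi(G/\widetilde G)\,dx\le0$.

The integral in \eqref{eq:young} is therefore at most $(1+\delta)\norm G_s^s$, and
\[
 S_{d,p}\norm\psi_q\le(1+\delta)^{1/s}\norm{D\psi}_p\le\Bigl(1+\frac{2-s}{d(d+2)}\Bigr)\norm{D\psi}_p.\qedhere
\]
\end{proof}

\end{document}
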